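# Space-like analyticity in the parabolic extension problem by averaging over circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Garofalo proved that even solutions of the extension equation for $(\partial_t-\operatorname{div}_x(B(x)\nabla_x))^s$ are real-analytic in all the space variables. We give a short, self-contained proof. A weighted average over circles turns a weak solution into a solution of a uniformly parabolic equation with one more variable. Abel's inversion formula then recovers the original solution and preserves analyticity.

## 1. Introduction

Write $X=(x,y)\in\mathbb R^n\times\mathbb R$, $\mathbb B_r=\{|X|<r\}$ and $\mathbb B_r^+=\mathbb B_r\cap\{y>0\}$. Fix $a\in(-1,1)$ and $T>0$, and put $I_r=(-r/3,T)$. Let $B(x)$ be a symmetric, uniformly elliptic $n\times n$ matrix that is real-analytic in $\{|x|<3\}$, and let $A=\operatorname{diag}(B,1)$. We consider the problem

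$$
\begin{cases}
y^aU_t=\operatorname{div}(y^aA(x)\nabla U)&\text{in }\mathbb B_3^+\times(-1,T],\\
\lim_{y\to0^+}y^aU_y=0&\text{on }\{|x|<3\}\times(-1,T].
\end{cases}\tag{1}
$$

As usual, $U$ is a *weak solution* if $U,\nabla U\in L^2(\mathbb B_r^+\times I_r;\,y^a\,dX\,dt)$ for every $r<3$, and

$$
\int_{\{y>0\}}\big(B\nabla_xU\cdot\nabla_x\psi+U_y\psi_y-U\psi_t\big)\,y^a\,dX\,dt=0
\qquad\text{for all }\psi\in C_c^\infty(\mathbb B_3\times(-1,T)).\tag{2}
$$

The test functions need not vanish on $\{y=0\}$, and this encodes the Neumann condition. Let $\tilde U(x,y,t)=U(x,|y|,t)$ be the even reflection, and let $\|\cdot\|_a$ denote the norm of $L^2(\mathbb B_2^+\times I_2;\,y^a\,dX\,dt)$. We identify functions that agree almost everywhere.

**Theorem.** *If $U$ is a weak solution of (1), then $\tilde U\in C^\infty(\mathbb B_1\times(0,T])$. Moreover, there is $C=C(n,a,B)$ such that, for every multi-index $\alpha$,*

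$$
\sup_{\mathbb B_1\times(0,T]}|\partial_X^\alpha\tilde U|\le C^{|\alpha|+1}\,|\alpha|!\,\|U\|_a.\tag{3}
$$

*In particular, $\tilde U(\cdot,t)$ is real-analytic in $\mathbb B_1$ for every $t\in(0,T]$.*

### Previous results

The smoothness and analyticity statements are the main theorem of Banerjee and Garofalo [2, Theorem 1.1]. Theirs is the only proof I know in this generality. It has four ingredients:

- a Hölder estimate for the gradient of solutions of the degenerate equation;
- the fundamental solution of (1), expressed through modified Bessel functions;
- Eidelman's Gaussian bounds [3] for the holomorphic extension of a variable-coefficient heat kernel;
- a case analysis of the complexified kernel in a Green representation formula.

Earlier, Jeon and Petrosyan [5, Appendix B] treated time-independent solutions with $A=I$ by orthogonal polynomial expansions. Later, Audrito, Fioravanti and Vita [1] proved Schauder estimates of every order, for all $a>-1$ and more general coefficients, by blow-up arguments. They refer to [2] for analyticity.

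### What is new

The contribution of this note is the proof, which uses none of the four ingredients above. It gives the full theorem of [2], together with the bound (3), and needs no global assumption on $B$. The degeneracy is removed by an exact identity, so no regularity theory for weighted equations is required. What remains is the classical interior estimate for uniformly parabolic equations. We prove that too, in Section 3, using only the energy inequality and the Sobolev embedding.

The idea is as follows. The operator $\partial_y^2+\frac ay\partial_y$ is the radial Laplacian in "dimension" $1+a$. Add a dummy variable $z$, regarded as a radius in dimension $1-a$. Then $\sqrt{y^2+z^2}$ is a radius in dimension exactly $2$. Averaging over the angle should therefore produce the ordinary Laplacian of the plane.

The tools are classical. The viewpoint of fractional dimension is Weinstein's [8]. The average (4) below is a Sonine, or Erdélyi–Kober, integral, and such integrals are well known to intertwine Bessel operators of different indices; see [4, 6]. The inversion is Abel's. Section 3 uses the nested-domain method of Morrey and Nirenberg [7].

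## 2. Proof of the theorem

Write points of $\mathbb R^{n+2}$ as $(x,\xi)$, where $\xi=(y,z)=(\rho\cos\theta,\rho\sin\theta)\in\mathbb R^2$. Let $D_r$ be the ball of radius $r$ about the origin in $\mathbb R^{n+2}$, and let $Q_r=D_r\times I_r$. Since $|a|<1$, the measure

$$d\mu=(\cot\theta)^a\,d\theta\quad\text{on }(0,\pi/2)$$

has finite mass, which we call $\kappa$. On $Q_2$ define

$$
W(x,\xi,t)=\int_0^{\pi/2}U(x,|\xi|\cos\theta,t)\,d\mu(\theta).\tag{4}
$$

The reason for this choice is the polar coordinate identity

$$
d\mu(\theta)\,\rho\,d\rho=y^az^{-a}\,dy\,dz\qquad\text{on }\{y>0,\ z>0\}.\tag{5}
$$

### Step 1. The average solves an equation without a weight

**Lemma 1.** *We have $W,\nabla W\in L^2(Q_2)$ and $\|W\|_{L^2(Q_2)}\le C(a)\|U\|_a$. Moreover, $W$ is a weak solution of*

$$
W_t=\operatorname{div}_x(B\nabla_xW)+\Delta_\xi W\qquad\text{in }Q_2.\tag{6}
$$

*Proof.* For measurable $f\ge0$, the Cauchy–Schwarz inequality and (5) give

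$$
\int_{Q_2}\Big(\int f(x,|\xi|\cos\theta,t)\,d\mu\Big)^2dx\,d\xi\,dt
\le 2\pi\kappa\Big(\int_0^2z^{-a}\,dz\Big)\|f\|_a^2 .
$$

Apply this to $f=|U|$ and $f=|\nabla U|$. The first choice gives the bound on $W$. Together, the two choices justify the use of Fubini's theorem to differentiate (4) weakly on $\{\xi\ne0\}$:

$$
\nabla_xW=\int\nabla_xU\,d\mu,\qquad W_\rho=\int U_y\cos\theta\,d\mu.\tag{7}
$$

They also show that these functions lie in $L^2(Q_2)$. Here and below, $U$ and its derivatives are evaluated at $(x,\rho\cos\theta,t)$.

Formulas (7) give the weak gradient on all of $Q_2$, because $\{\xi=0\}$ has codimension two. Indeed, cutting off a test function within distance $\varepsilon$ of this set produces an error of at most

$$C\varepsilon^{-1}\|W\|_{L^1(Q_2\cap\{|\xi|<\varepsilon\})}\le C'\|W\|_{L^2(Q_2\cap\{|\xi|<\varepsilon\})}\longrightarrow0 .$$

Now let $\varphi\in C_c^\infty(Q_2)$. We must show that

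$$
J=\int_{Q_2}\big(B\nabla_xW\cdot\nabla_x\varphi+\nabla_\xi W\cdot\nabla_\xi\varphi-W\varphi_t\big)
$$

vanishes. Since $W$ is radial in $\xi$, averaging $\varphi$ over the rotations of $\xi$ does not change $J$. We may therefore assume that $\varphi$ is radial in $\xi$, so that $\varphi_y=\varphi_\rho\cos\theta$. Put

$$\psi(x,y,t)=\int_0^\infty\varphi(x,y,z,t)\,z^{-a}\,dz .$$

Since $a<1$, we have $\psi\in C_c^\infty(\mathbb B_2\times I_2)$. Using (7), then (5), and finally (2), we obtain

$$
\begin{aligned}
\frac J{2\pi}
&=\int\big(B\nabla_xU\cdot\nabla_x\varphi+U_y\,\varphi_\rho\cos\theta-U\varphi_t\big)\,d\mu\,\rho\,d\rho\,dx\,dt\\
&=\int_{\{y,z>0\}}\big(B\nabla_xU\cdot\nabla_x\varphi+U_y\varphi_y-U\varphi_t\big)\,y^az^{-a}\,dz\,dX\,dt\\
&=\int_{\{y>0\}}\big(B\nabla_xU\cdot\nabla_x\psi+U_y\psi_y-U\psi_t\big)\,y^a\,dX\,dt=0.\qquad\blacksquare
\end{aligned}
$$

### Step 2. The average is analytic

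Equation (6) reads $W_t=\operatorname{div}(M\nabla W)$ with $M=\operatorname{diag}(B,1,1)$. The following classical fact, proved in Section 3, therefore applies to $W$. From now on, $\partial^\alpha$ denotes a derivative in the space variables only.

**Lemma 2.** *Let $M$ be a time-independent, symmetric, positive definite matrix that is real-analytic near $\overline{D_2}$. Suppose that $W,\nabla W\in L^2(Q_2)$ and that $W_t=\operatorname{div}(M\nabla W)$ weakly in $Q_2$. Then $W\in C^\infty(\overline{Q_1})$, and there is $C=C(n,M)$ such that*

$$
\sup_{Q_1}|\partial^\alpha W|\le C^{|\alpha|+1}\,|\alpha|!\,\|W\|_{L^2(Q_2)}\qquad\text{for all }\alpha.\tag{8}
$$

### Step 3. Recovering the solution from its average

Put $\gamma=(1+a)/2\in(0,1)$. For $|x|<1$ and $t\in I_1$, write

$$u(r)=U(x,r,t),\qquad w(\rho)=W(x,(\rho,0),t).$$

We work on the interval $(0,\sqrt{1-|x|^2})$. For almost every $(x,t)$, the function $u(r)r^a$ is integrable there, and the substitution $r=\rho\cos\theta$ in (4) gives

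$$
w(\rho)=\int_0^\rho(\rho^2-r^2)^{-\gamma}\,u(r)\,r^a\,dr\qquad\text{for a.e. }\rho .
$$

For $0<r<y$, the substitution $\rho^2=r^2\cos^2\theta+y^2\sin^2\theta$ gives

$$
\int_r^y(y^2-\rho^2)^{\gamma-1}(\rho^2-r^2)^{-\gamma}\rho\,d\rho=\int_0^{\pi/2}(\cot\theta)^a\,d\theta=\kappa .
$$

Hence, by Fubini's theorem,

$$
\kappa\int_0^yu(r)\,r^a\,dr=\int_0^y(y^2-\rho^2)^{\gamma-1}w(\rho)\,\rho\,d\rho
=y^{1+a}\int_0^1w(sy)\,(1-s^2)^{\gamma-1}s\,ds .
$$

Since $w$ is smooth, we may differentiate in $y$ and divide by $\kappa y^a$. Set

$$G(x,y,t)=(1+a+y\partial_y)\,W(x,(y,0),t).$$

The result is

$$
\tilde U(x,y,t)=\frac1\kappa\int_0^1G(x,sy,t)\,(1-s^2)^{\gamma-1}s\,ds\tag{9}
$$

almost everywhere in $\mathbb B_1^+\times I_1$. Because $W$ is radial in $\xi$, the function $G$ is even in $y$. So (9) holds almost everywhere in $\mathbb B_1\times I_1$.

By Step 2, $G$ is smooth on $\overline{\mathbb B_1}\times[0,T]$. The kernel $(1-s^2)^{\gamma-1}s$ has integral $1/(1+a)$. We may thus differentiate (9) under the integral sign any number of times. This shows that $\tilde U\in C^\infty(\mathbb B_1\times(0,T])$ and that, with suprema over this set,

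$$
\sup|\partial_X^\alpha\tilde U|\le\frac1{\kappa(1+a)}\sup|\partial_X^\alpha G| .
$$

Finally,

$$
\partial_X^\alpha G=\big[(1+a+\alpha_{n+1})\,\partial_X^\alpha W+y\,\partial_y\partial_X^\alpha W\big]_{z=0},
$$

so (8) and the bound in Lemma 1 give (3). Analyticity follows from (3) by Taylor's formula. $\blacksquare$

## 3. Proof of Lemma 2

Write $\|\cdot\|_{Q_r}$ for the norm of $L^2(Q_r)$.

**The energy inequality.** Let $1\le r<r+h\le2$. Suppose that $v,\nabla v,F\in L^2(Q_{r+h})$ and that $v_t=\operatorname{div}(M\nabla v+F)$ there. Then

$$
[v]_r:=\operatorname*{ess\,sup}_{t\in I_r}\|v(\cdot,t)\|_{L^2(D_r)}+\|\nabla v\|_{Q_r}
\le C_0\big(h^{-1}\|v\|_{Q_{r+h}}+\|F\|_{Q_{r+h}}\big),\tag{10}
$$

where $C_0=C_0(n,M)\ge1$. This is the standard Caccioppoli inequality. To obtain it, take a cutoff $\eta$ that equals $1$ on $Q_r$, vanishes near the bottom and the side of $Q_{r+h}$, and satisfies $|\nabla\eta|+|\eta_t|\le C/h$. Test the equation with $\eta^2v$, using Steklov averages in time, and apply Young's inequality.

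We shall apply (10) to $v=\partial^\alpha W$. By Leibniz's rule, this distribution solves the above equation with

$$
F=F_\alpha=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\,\partial^\beta M\,\nabla\partial^{\alpha-\beta}W .
$$

**Smoothness.** Suppose that the space derivatives of $W$ of order at most $k+1$ lie in $L^2(Q_r)$ for all $r<2$. This holds for $k=0$. Let $|\alpha|=k$ and $v=\partial^\alpha W$. Then $\nabla v$ and $\nabla F_\alpha$ lie in $L^2(Q_r)$ for all $r<2$.

A spatial difference quotient $\delta v=(v(\cdot+\varepsilon e_i)-v)/\varepsilon$ solves the equation with

$$F=\delta F_\alpha+(\delta M)\,\nabla v(\cdot+\varepsilon e_i).$$

Both $\delta v$ and this $F$ stay bounded in each $L^2(Q_r)$, $r<2$, as $\varepsilon\to0$. By (10), so does $\nabla\delta v$. This gives the derivatives of order $k+2$.

By induction, all space derivatives of $W$ lie in $L^2(Q_r)$ for $r<2$. Since $\partial_t^jW=(\operatorname{div}M\nabla)^jW$, so do all space-time derivatives. The Sobolev embedding gives $W\in C^\infty(\overline{Q_r})$ for $1\le r<2$.

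**Factorial bounds.** Since $M$ is analytic, there is $K\ge1$ such that $|\partial^\beta M|\le K^{|\beta|}|\beta|!$ on $D_2$ for all $\beta\ne0$. Fix an integer $m\ge1$, put $r_k=2-k/m$, and define

$$
E_0=\|W\|_{Q_2},\qquad E_{k+1}=\max_{|\alpha|=k}\,[\partial^\alpha W]_{r_{k+1}}\quad(0\le k<m).
$$

Let $|\alpha|=k<m$. Then $\|\partial^\alpha W\|_{Q_{r_k}}\le E_k$. Since $\sum_{\beta\le\alpha,\,|\beta|=j}\binom\alpha\beta=\binom kj$ and $\binom kj\,j!\le m^j$, we also have

$$\|F_\alpha\|_{Q_{r_k}}\le\sum_{j=1}^k(Km)^jE_{k+1-j}.$$

Apply (10) with $r=r_{k+1}$ and $h=1/m$, and put $L=2C_0K$. This gives

$$
E_{k+1}\le C_0\Big(mE_k+\sum_{j=1}^k(Km)^jE_{k+1-j}\Big)\le\sum_{j=1}^{k+1}(Lm)^jE_{k+1-j}.
$$

Because $\sum_{j\ge1}2^{-j}=1$, induction on $k$ yields $E_k\le(2Lm)^kE_0$ for $0\le k\le m$. Take $k=m$, and use $r_m=1$ and $m^m\le e^m m!$. We find

$$
\sup_{t\in I_1}\|\partial^\alpha W(\cdot,t)\|_{L^2(D_1)}\le(2eL)^m\,m!\,\|W\|_{Q_2}\qquad\text{whenever }|\alpha|=m-1 .
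$$

Here $m$ is arbitrary and $L$ does not depend on $m$. The embedding $H^{n+2}(D_1)\subset L^\infty(D_1)$ and the inequality $(k+l)!\le2^{k+l}\,k!\,l!$ now give (8). $\blacksquare$
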